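\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\La}{\Lambda}
\newcommand{\wh}{\widehat}

\title{Zero-free subgroups and Fuglede's conjecture in $\Z_p^2\times\Z_q^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fallon, Kiss and Somlai that spectral sets and tiles coincide in $\Z_p^2\times\Z_q^2$. We show that the Fourier transform of an arbitrary nonempty subset $A$ of this group has no zero on some subgroup of index at most $|A|$. Both directions of the theorem follow at once.
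\end{abstract}

\section{Introduction}

Fuglede \cite{F} conjectured in 1974 that a set $\Omega\subset\R^n$ of finite positive measure tiles by translations exactly when $L^2(\Omega)$ has an orthogonal basis of exponentials. Tao \cite{T} found the first counterexample, in dimension five. Both implications were then disproved in dimension three \cite{KM,FMM}, and recently in dimension two by Zhang \cite{Z26}. These constructions all start from \textbf{the conjecture on finite abelian groups}.

Let $G$ be a finite abelian group and $\wh G$ its group of characters. A nonempty set $A\subseteq G$ is \emph{spectral} if the restrictions to $A$ of the characters in some $\La\subseteq\wh G$ form an orthogonal basis of $\C^A$. Such a $\La$ is a \emph{spectrum} of $A$, and $|\La|=|A|$. The set $A$ is a \emph{tile} if there is a \emph{tiling complement} $B\subseteq G$, meaning that each element of $G$ is uniquely $a+b$ with $a\in A$ and $b\in B$. We then write $A\oplus B=G$. Fuglede's conjecture holds on $G$ if the two classes of sets are the same.

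Among cyclic groups, recent preprints establish the conjecture for square-free orders \cite{TZ} and for orders with two prime divisors \cite{SW,FK}.

\medskip
\textbf{Products of two cyclic groups.}
Here the answer depends on the group. The conjecture is true on $\Z_p^2$ \cite{IMP}, on $\Z_p^2\times\Z_q$ \cite{KS} and on $\Z_p\times\Z_{p^n}$ \cite{Z21}, while the counterexamples of \cite{Z26} lie in $\Z_{60}\times\Z_{12}$. Fallon, Kiss and Somlai \cite{FKS} proved it on $\Z_{pq}\times\Z_{pq}$. The purpose of this paper is to give a simpler proof of their theorem, including the fact that subgroups suffice as complements.

\begin{thm}[\cite{FKS}]\label{t1}
Let $p$ and $q$ be distinct primes. A subset of $\Z_p^2\times\Z_q^2$ is spectral if and only if it is a tile. Every such set has a subgroup as a tiling complement and a subgroup as a spectrum.
\end{thm}

The proof in \cite{FKS}, the only earlier one we know, treats the two directions separately, in five and four cases. It relies on the structure of vanishing sums of $pq$-th roots of unity. Its hardest case, a spectral set $S$ with $pq\mid |S|$ and $pq<|S|<pq\min\{p,q\}$, requires a joint analysis of the fibres of $S$ and of its spectrum. We replace all of this by one statement about arbitrary sets.

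\begin{thm}\label{t2}
Let $p$ and $q$ be distinct primes and $G=\Z_p^2\times\Z_q^2$. For every nonempty $A\subseteq G$ there is a subgroup $H\le\wh G$ of index at most $|A|$ such that $\sum_{a\in A}\chi(a)\ne0$ for all $\chi\in H$.
\end{thm}

Applied to a spectrum, Theorem \ref{t2} gives a tiling complement. Applied to a tiling complement, it gives a spectrum. Its proof has two cases and uses only the orthogonality of characters, Galois conjugation and the binomial theorem modulo a prime.

Several ingredients come from earlier work. Lemma \ref{lem:plane} with $m=0$ is a form of the argument with directions in $\Z_p^2$ of Iosevich, Mayeli and Pakianathan \cite{IMP}. Taking $q$-th powers modulo $q$, as in Lemma \ref{lem:frob}, is familiar from Tijdeman's dilation theorem \cite{Ti}; see \cite[Lemma 3.1]{CM}. From \cite{FKS} we take the idea of splitting according to the divisors of the cardinality, and of counting points modulo $q$ on the cosets of $\Z_q^2$ (Proposition 4.7 there). Theorem \ref{t2} bounds the size of a set from below in terms of its Fourier zeros, and bounds of this kind for cyclic groups are studied in \cite{KLMS}. To our knowledge, Theorem \ref{t2} is new, as is the positivity argument that ends its proof and disposes of the hardest case. Everything we use is proved below, apart from textbook facts on characters and cyclotomic fields.

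\section{Preliminaries and Notation}

Throughout, $G=P\oplus Q$ with $P\cong\Z_p^2$ and $Q\cong\Z_q^2$. We write $\wh G$ multiplicatively, with identity $1$.

\begin{dfn}
For $A\subseteq G$ and $\chi\in\wh G$ put $\chi(A)=\sum_{a\in A}\chi(a)$. A subgroup $H\le\wh G$ is \emph{zero-free} for $A$ if $\chi(A)\neq0$ for every $\chi\in H$.
\end{dfn}

\begin{dfn}
For $H\le\wh G$ put $H^\perp=\{g\in G:\chi(g)=1\text{ for all }\chi\in H\}$. This is a subgroup of index $|H|$ in $G$.
\end{dfn}

Let $\wh P\cong\Z_p^2$ be the group of characters of $G$ that are trivial on $Q$, and let $\wh Q\cong\Z_q^2$ be the group of those trivial on $P$. Thus $\wh G=\wh P\times\wh Q$, $\wh P^\perp=Q$ and $\wh Q^\perp=P$.

\begin{dfn}
The sums $\chi(A)$ lie in the ring $R=\Z[\zeta]$, where $\zeta=e^{2\pi i/(pq)}$. For an integer $m\ge0$ and $\alpha\in R$ we write $m\mid\alpha$ if $\alpha\in mR$. In particular, $0\mid\alpha$ means $\alpha=0$, and congruence modulo $0$ is equality.
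\end{dfn}

Since $R\cap\Q=\Z$, this agrees with ordinary divisibility when $\alpha\in\Z$.

\section{Useful lemmas}

In this section $A\subseteq G$ is any set and $m\ge0$ is an integer. We will only need $m\in\{0,p,q\}$. Each lemma remains true when the two primes are interchanged.

\begin{lem}\label{lem:orth}
For $H\le\wh G$ and $g\in G$,
\begin{equation}\label{eq:orth}
\sum_{1\ne\chi\in H}\chi(A)\overline{\chi(g)}=|H|\cdot|A\cap(g+H^\perp)|-|A|.
\end{equation}
Hence, if $m\mid\chi(A)$ for all $1\ne\chi\in H$, then
\begin{equation}\label{eq:cong}
|H|\cdot|A\cap(g+H^\perp)|\equiv|A|\pmod m .
\end{equation}
\end{lem}
\begin{proof}
The sum $\sum_{\chi\in H}\chi(a-g)$ equals $|H|$ if $a\in g+H^\perp$, and $0$ otherwise. Sum over $a\in A$ and subtract the term $\chi=1$.
\end{proof}

\begin{lem}\label{lem:gal}
If $\chi$ and $\psi$ generate the same subgroup of $\wh G$, then $m\mid\chi(A)$ if and only if $m\mid\psi(A)$.
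\end{lem}
\begin{proof}
We can write $\psi=\chi^k$ with $k$ coprime to $pq$. The automorphism $\zeta\mapsto\zeta^k$ of $R$ preserves $mR$ and takes $\chi(A)$ to $\psi(A)$.
\end{proof}

\begin{lem}\label{lem:frob}
If $u\in\wh P$, $v\in\wh Q$ and $(uv)(A)=0$, then $q\mid u(A)$.
\end{lem}
\begin{proof}
Taking $q$-th powers is additive modulo $qR$, and $v^q=1$. Therefore
\[
0=\Big(\sum_{a\in A}u(a)v(a)\Big)^q\equiv\sum_{a\in A}u(a)^q=u^q(A)\pmod{qR}.
\]
As $\langle u^q\rangle=\langle u\rangle$, Lemma \ref{lem:gal} gives $q\mid u(A)$.
\end{proof}

\begin{lem}\label{lem:plane}
There are subgroups $U,W\le\wh P$ with $|U||W|=p^2$ such that $m\nmid u(A)$ for all $1\ne u\in U$ and $m\mid w(A)$ for all $1\ne w\in W$.
\end{lem}
\begin{proof}
If $\wh P$ contains nontrivial $u$ and $w$ with $m\nmid u(A)$ and $m\mid w(A)$, then $U=\langle u\rangle$ and $W=\langle w\rangle$ work by Lemma \ref{lem:gal}. Otherwise take one of the two subgroups to be $\wh P$ and the other to be trivial.
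\end{proof}

\section{Zero-free subgroups in $\Z_p^2\times\Z_q^2$}

We now prove Theorem \ref{t2}. Let $n=|A|>0$. We look for a zero-free subgroup whose index in $\wh G$ is at most $n$.

\medskip
\noindent
\underline{\textbf{Case 1:} $q\nmid n$ (or, symmetrically, $p\nmid n$)}

\smallskip
\noindent
Take $U$ and $W$ from Lemma \ref{lem:plane} with $m=q$. Then $q\nmid u(A)$ for all $u\in U$, including $u=1$, because $q\nmid n$. By Lemma \ref{lem:frob}, the subgroup $U\times\wh Q$ is zero-free. Its index is $|W|$. By \eqref{eq:cong},
\[
|W|\cdot|A\cap(g+W^\perp)|\equiv n\not\equiv0\pmod q\qquad(g\in G).
\]
So $A$ meets each of the $|W|$ cosets of $W^\perp$, and $|W|\le n$.

\medskip
\noindent
\underline{\textbf{Case 2:} $pq\mid n$}

\smallskip
\noindent
Lemma \ref{lem:plane} and \eqref{eq:cong}, with $m=0$, give a zero-free subgroup $U\le\wh P$ such that $p^2/|U|$ divides $n$. Likewise there is a zero-free $V\le\wh Q$ such that $q^2/|V|$ divides $n$. If one of $U$ and $V$ is trivial, the other has index $(p^2/|U|)(q^2/|V|)$ in $\wh G$. This divides $n$, and we are done. If both are nontrivial, their indices in $\wh G$ are at most $pq^2$ and $p^2q$, respectively. We may therefore assume that
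\[
U\neq\{1\},\qquad V\ne\{1\},\qquad n<pq^2,\qquad n<p^2q .
\]

It suffices to find $1\ne u\in\wh P$ and $1\ne v\in\wh Q$ for which $u(A)$, $v(A)$ and $(uv)(A)$ are all nonzero. Indeed, each nontrivial element of $\langle uv\rangle$ generates $\langle u\rangle$, $\langle v\rangle$ or $\langle uv\rangle$. So $\langle uv\rangle$ is then zero-free by Lemma \ref{lem:gal}, and its index is $pq\le n$. Suppose instead that
\begin{equation}\label{eq:triple}
u(A)\,v(A)\,\overline{(uv)(A)}=0\qquad\text{for all }1\ne u\in\wh P,\ 1\ne v\in\wh Q .
\end{equation}

Fix a nontrivial $v\in V$. For every $1\ne u\in\wh P$, \eqref{eq:triple} gives $u(A)=0$ or $(uv)(A)=0$, so $q\mid u(A)$ by Lemma \ref{lem:frob}. Now \eqref{eq:cong} with $H=\wh P$ gives $p^2|A\cap(g+Q)|\equiv n\equiv0\pmod q$ for all $g\in G$. Hence $|A\cap(a+Q)|\ge q$ whenever $a\in A$. By symmetry, $|A\cap(a+P)|\ge p$. Substituting into \eqref{eq:orth}, we obtain for every $a\in A$
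\begin{align*}
\sum_{1\ne u\in\wh P}u(A)\overline{u(a)}&=p^2|A\cap(a+Q)|-n\ge p^2q-n>0,\\
\sum_{1\ne v\in\wh Q}v(A)\overline{v(a)}&=q^2|A\cap(a+P)|-n\ge pq^2-n>0 .
\end{align*}
Multiplying these two positive numbers and summing over $a\in A$ yields
\[
\sum_{1\ne u\in\wh P}\ \sum_{1\ne v\in\wh Q}u(A)\,v(A)\,\overline{(uv)(A)}>0 .
\]
This contradicts \eqref{eq:triple} and proves Theorem \ref{t2}. \qed

\section{Spectral implies tiling}

\begin{prp}\label{prp:st}
Every spectral set $S\subseteq G$ has a subgroup as a tiling complement.
\end{prp}
\begin{proof}
Let $\La$ be a spectrum of $S$. Apply Theorem \ref{t2} to the subset $\La$ of $\wh G\cong\Z_p^2\times\Z_q^2$, whose dual group is $G$. We get a subgroup $H\le G$ of index at most $|\La|=|S|$ such that $\sum_{\lambda\in\La}\lambda(h)\ne0$ for all $h\in H$.

The square matrix $(\lambda(s))_{\lambda\in\La,\,s\in S}$ has orthogonal rows of equal length, so its columns are orthogonal too. That is, $\sum_{\lambda\in\La}\lambda(s-s')=0$ for distinct $s,s'\in S$. Hence the points of $S$ lie in distinct cosets of $H$. There are at most $|S|$ cosets, so $S\oplus H=G$.
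\end{proof}

\section{Tile-spectral direction}

\begin{prp}\label{prp:ts}
Every tile $A\subseteq G$ has a subgroup as a spectrum.
\end{prp}
\begin{proof}
Let $A\oplus B=G$. By Theorem \ref{t2} there is a subgroup $H\le\wh G$, zero-free for $B$, with $|H|\ge|G|/|B|=|A|$. For $1\ne\chi\in H$ we have $\chi(A)\chi(B)=\chi(G)=0$, so $\chi(A)=0$. Since $H$ is a group, its elements are therefore pairwise orthogonal on $A$. There are at least $|A|$ of them, so they form a basis of $\C^A$.
\end{proof}

Propositions \ref{prp:st} and \ref{prp:ts} together prove Theorem \ref{t1}.

\end{document}
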